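\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\oo}{\otimes}
\newcommand{\pd}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\chr}{char}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{flagthm}{Stabilization Theorem for Flag Varieties}
\theoremstyle{definition}
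\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Stable cohomology on flag varieties via projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raicu and VandeBogert showed that, in any characteristic, the cohomology of the line bundle of weight $(\lambda_1,\dots,\lambda_r,0,\dots,0)$ on the variety of complete flags in $\kk^n$ is a polynomial functor of $\kk^n$ as soon as $n\geq i-\lambda_i$ for all $i$. Their argument rests on the Strong Linkage Principle. We give a short proof, with the same bound, in which the only input beyond basic homological algebra is the cohomology of line bundles on projective space. The functors are obtained as the cohomology of an explicit complex. One step of the same argument gives their stabilization theorem for polynomial functors of the cotangent sheaf, and the K\"unneth formula and Frobenius invariance follow in a few lines.
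\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\kk$ be an algebraically closed field, and let $Fl_n$ be the \defi{flag variety} of complete flags in $\kk^n$. Each weight $\lambda\in\bb{Z}^n$ determines a line bundle $\mc{O}_{Fl_n}(\lambda)$, and $\GL_n$ acts on its cohomology. The Borel--Weil--Bott theorem computes these representations in characteristic zero, while in characteristic $p>0$ they are largely unknown. Raicu and VandeBogert discovered that they nevertheless behave uniformly when $\lambda$ is padded with zeros and $n$ grows. For $\lambda\in\bb{Z}^r$ and $n\geq r$, set $|\lambda|=\lambda_1+\cdots+\lambda_r$ and $\lambda^{[n]}=(\lambda_1,\dots,\lambda_r,0,\dots,0)\in\bb{Z}^n$. The purpose of this note is to give an elementary proof of their theorem in its effective form \cite[Theorem~3.1, Corollary~3.4]{RV}.

\begin{flagthm}
For $\lambda\in\bb{Z}^r$ and $j\geq 0$ there is a polynomial functor $\mc{P}^j_\lambda$ of degree $|\lambda|$, independent of $n$, with $\GL_n$-equivariant isomorphisms
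\[
H^j\left(Fl_n,\mc{O}_{Fl_n}(\lambda^{[n]})\right)\simeq\mc{P}^j_\lambda(\kk^n)\quad\text{ for all }n\geq\max\{r,\,1-\lambda_1,\,\dots,\,r-\lambda_r\}.
\]
In this range the cohomology therefore vanishes if $|\lambda|<0$, and it is a trivial representation of dimension independent of $n$ if $|\lambda|=0$.
\end{flagthm}

The proof in \cite[Section~3]{RV} has three stages. Andersen's Strong Linkage Principle \cite{And} shows that the composition factors of the cohomology are polynomial, and a result of Friedlander and Suslin \cite{FS} then shows that the cohomology itself is. A Koszul resolution of $Fl_n$ inside $Fl_{n+1}$ compares consecutive values of $n$. Finally, the theory of Schur algebras \cite{FS,Green} assembles the resulting representations into a functor. We know of no other proof of the theorem; the recent variant \cite[Section~3.2]{BRRS} also uses strong linkage.

We replace all three stages by one observation. Let $\mc{R}$ be the tautological subbundle on the projective space of a vector space $V$ of dimension $s$. For any polynomial functor $\mc{P}$ there is an exact sequence
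\begin{equation}\label{eq:intro-res}
0\lra\mc{P}(\mc{R})\lra\mc{P}(V\oo\mc{O})\lra\mc{P}\left(V\oo\mc{O}\oplus\mc{O}(1)\right)\lra\mc{P}\left(V\oo\mc{O}\oplus\mc{O}(1)^{\oplus 2}\right)\lra\cdots,
\end{equation}
which resolves $\mc{P}(\mc{R})$ by sums of line bundles $\mc{O}(a)$ with $a\geq 0$. After a twist by $\mc{O}(e)$ with $e>-s$, the terms of the resolution have no higher cohomology, and their sections are polynomial functors of $V$. Now $Fl_n$ is a tower of projective bundles, so this can be repeated at each level. At the $i$-th level we have $s=n-i+1$ and $e=\lambda_i$, and the condition $e>-s$ is exactly $n\geq i-\lambda_i$. The functor is built without reference to $n$, so different values of $n$ never have to be compared, and no simple modules appear.

The argument also shows that the conclusion holds for $n>r+j$, whatever the entries of $\lambda$ (Theorem~\ref{thm:flag}). A single level of the tower gives the second stabilization theorem of \cite{RV}, for the bundles $\mc{P}(\Omega)$ on projective space, with all the bounds of \cite[Theorems~4.1--4.4]{RV}.

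The ingredients have earlier sources. The sequence \eqref{eq:intro-res} is the cosimplicial form of the Dold--Puppe construction \cite{DP,Ill}, applied to the two-term complex $V\oo\mc{O}\to\mc{O}(1)$, and its exactness is the usual extra degeneracy argument. Right resolutions by sums of line bundles are used in \cite[Sections~4.4,~4.5]{RV} for truncated powers and Weyl functors of $\Omega$; what allows us to iterate is that \eqref{eq:intro-res} exists for every $\mc{P}$ and is natural in $\mc{P}$. Induction along the tower of projective bundles is classical. It is combined with polynomial functors of $\mc{R}$ in \cite[Section~3.1]{BRRS}, where \cite[Theorem~3.1]{RV} is an input. Lastly, once stabilization is known, our formula \eqref{eq:stable} for the stable cohomology of $\mc{P}(\Omega)$ can be deduced from \cite[Theorem~1.1]{RV2} and Touz\'e's comparison of Ringel duality with Dold--Puppe derived functors \cite{Tou}, and closely related complexes appear in \cite[Section~2.2]{RV2}. Our contribution is to use \eqref{eq:intro-res} to prove stabilization itself.

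\bigskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} fixes conventions on polynomial functors and projective bundles. Section~\ref{sec:flag} proves the theorem for flag varieties, and Section~\ref{sec:omega} treats the cotangent sheaf.

\section{Preliminaries}\label{sec:prelim}

The characteristic of $\kk$ is arbitrary. All complexes are cochain complexes in degrees $\geq 0$, possibly unbounded above, and $\bb{H}$ denotes hypercohomology.

\subsection{Polynomial functors}

A \defi{polynomial functor of degree $d$} is an endofunctor $\mc{P}$ of the category of finite dimensional $\kk$-vector spaces for which each map $\Hom(V,W)\to\Hom(\mc{P}(V),\mc{P}(W))$ is given by homogeneous polynomials of degree $d$. Such a functor is zero if $d<0$ and constant if $d=0$. Subfunctors and quotients are again polynomial of degree $d$, and hence so is the cohomology of a complex of such functors.

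Since $\kk$ is infinite, $\mc{P}(AB)=\mc{P}(A)\mc{P}(B)$ is an identity of polynomials in the entries of the matrices $A,B$. It therefore holds for matrices of regular functions. Applying $\mc{P}$ to transition matrices defines $\mc{P}(\mc{E})$ for a vector bundle $\mc{E}$ on a variety. This is functorial in $\mc{E}$ and in $\mc{P}$, and commutes with pullback.

For $m\geq 0$, let $c\in\kk^\times$ act on $\mc{P}(V\oplus\kk^m)$ by $\mc{P}(\id_V\oplus c)$. This is a polynomial in $c$ of degree at most $d$, so the weights of the action lie in $\{0,\dots,d\}$. Let $\mc{P}_{m,a}(V)$ be the subspace of weight $a$. The maps $\mc{P}(\phi\oplus\id)$ commute with the action, and make $\mc{P}_{m,a}$ a polynomial functor of degree $d-a$. Since $\mc{P}(\phi\oplus c)$ acts on $\mc{P}_{m,a}(V)$ as $c^a\,\mc{P}_{m,a}(\phi)$, comparing transition matrices gives a natural decomposition
\begin{equation}\label{eq:decomp}
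\mc{P}(\mc{E}\oplus\mc{L}^{\oplus m})=\bigoplus_{a=0}^d\mc{P}_{m,a}(\mc{E})\oo\mc{L}^a
\end{equation}
for every vector bundle $\mc{E}$ and line bundle $\mc{L}$.

\subsection{Projective bundles and flags}

For a vector bundle $\mc{E}$ of rank $s\geq 1$ on a variety $X$, let $\pi:\bb{P}(\mc{E})=\Proj(\Sym\mc{E})\to X$ be the bundle of rank one quotients, with tautological sequence
\begin{equation}\label{eq:taut}
0\lra\mc{R}\lra\pi^*\mc{E}\overset{\xi}{\lra}\mc{L}\lra 0.
\end{equation}
Set $\Sym^b=0$ for $b<0$. The cohomology of projective space \cite[Theorem~III.5.1]{Har} gives
\begin{equation}\label{eq:serre}
R^q\pi_*\mc{L}^b=\begin{cases}\Sym^b\mc{E}&\text{if }q=0,\\ 0&\text{if }q>0,\end{cases}
\qquad\text{provided that }b>-s\text{ or }q<s-1.
\end{equation}
(If $s=1$ then $\pi$ is an isomorphism and $\mc{L}=\mc{E}$, so this case is included.)

Starting with $F_0=\Spec\kk$ and $\mc{R}_0=\kk^n$, define $F_i=\bb{P}(\mc{R}_{i-1})$ for $i=1,\dots,n$. Omitting pullbacks from the notation, we write the tautological sequence on $F_i$ as
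\begin{equation}\label{eq:tower}
0\lra\mc{R}_i\lra\mc{R}_{i-1}\lra\mc{L}_i\lra 0,
\end{equation}
so that $\mc{R}_i$ has rank $n-i$. Then $F_n=Fl_n$ and $\mc{O}_{Fl_n}(\lambda)=\mc{L}_1^{\lambda_1}\oo\cdots\oo\mc{L}_n^{\lambda_n}$, in agreement with the conventions of \cite{RV}.

\section{Stabilization for line bundles on flag varieties}\label{sec:flag}

This section proves the following statement. The theorem in the Introduction is obtained from it by taking $\mc{P}^j_\lambda=H^j(\mc{K}_\lambda)$.

\begin{theorem}\label{thm:flag}
For each $\lambda\in\bb{Z}^r$ there is a complex $\mc{K}_\lambda$ of polynomial functors of degree $|\lambda|$ with the following property. If $n\geq r$ and $j\geq 0$ satisfy
\begin{equation}\label{eq:range}
n\geq i-\lambda_i\quad\text{ or }\quad n>i+j\qquad\text{for each }i=1,\dots,r,
\end{equation}
then $H^j\left(Fl_n,\mc{O}_{Fl_n}(\lambda^{[n]})\right)\simeq H^j(\mc{K}_\lambda)(\kk^n)$ as representations of $\GL_n$.
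\end{theorem}

\subsection{The resolution}

Let $\xi:\mc{E}\to\mc{L}$ be any map from a vector bundle to a line bundle. For $m\geq 0$ and $0\leq i\leq m+1$, define $\delta_i=\delta_i^\xi:\mc{E}\oplus\mc{L}^{\oplus m}\to\mc{E}\oplus\mc{L}^{\oplus(m+1)}$ by
\[
\delta_i(v;t_1,\dots,t_m)=\begin{cases}
(v;\xi(v),t_1,\dots,t_m)&\text{if }i=0,\\
(v;t_1,\dots,t_i,t_i,\dots,t_m)&\text{if }1\leq i\leq m,\\
(v;t_1,\dots,t_m,0)&\text{if }i=m+1.
\end{cases}
\]
If we put $t_0=\xi(v)$ and $t_{m+1}=0$, then in all cases $\delta_i$ repeats the entry $t_i$ of the list $(t_0,\dots,t_{m+1})$. Hence $\delta_l\delta_i=\delta_i\delta_{l-1}$ for $i<l$, and each polynomial functor $\mc{P}$ gives a complex $C(\mc{P},\xi)$ with
\[
C^m(\mc{P},\xi)=\mc{P}(\mc{E}\oplus\mc{L}^{\oplus m}),\qquad\pd=\sum_{i=0}^{m+1}(-1)^i\,\mc{P}(\delta_i).
\]
It is natural in $\mc{P}$ and in $\xi$, and commutes with pullback.

\begin{lemma}\label{lem:res}
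If $\xi$ is surjective with kernel $\mc{R}$, then the map $\mc{P}(\mc{R})\to\mc{P}(\mc{E})$ makes $C(\mc{P},\xi)$ a right resolution of $\mc{P}(\mc{R})$.
\end{lemma}

\begin{proof}
The assertion is local, so assume that $\mc{E}=\mc{R}\oplus\mc{L}$ and write $v=(w,t_0)$. The augmented complex has terms $\mc{P}(\mc{R}\oplus\mc{L}^{\oplus(m+1)})$ for $m\geq -1$. In the coordinates $(w;t_0,\dots,t_m)$, the map $\delta_i$ repeats $t_i$ if $i\leq m$, and appends a zero if $i=m+1$; for $m=-1$ the latter is the inclusion $\mc{R}\subset\mc{E}$. Let $h$ be the map that deletes $t_0$. Then $h\delta_0=\id$ and $h\delta_{i+1}=\delta_ih$ for $0\leq i\leq m$. It follows that $\mc{P}(h)\pd+\pd\,\mc{P}(h)=\id$ (with the second term absent for $m=-1$), so the augmented complex is exact.
\end{proof}

\subsection{Direct image along a projective bundle}

We first write down the complex that will turn out to be the direct image. Let $\mc{P}$ have degree $d$. For a vector space $V$, let $\xi_V:V\oo\mc{O}\to\mc{O}$ be the map of trivial bundles on $V^\vee=\Spec(\Sym V)$ whose fiber at a linear form $f$ is $f$ itself. The sections of $C^m(\mc{P},\xi_V)$ are the polynomial maps $u:V^\vee\to\mc{P}(V\oplus\kk^m)$. They form the space
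\[
\mc{P}(V\oplus\kk^m)\oo\Sym V,\qquad\text{with differential}\quad(\pd u)(f)=\sum_i(-1)^i\,\mc{P}(\delta_i^f)\,u(f).
\]
This differential is natural in $V$, because $\delta_i^g\circ(\phi\oplus\id)=(\phi\oplus\id)\circ\delta_i^{g\phi}$ for every linear map $\phi:V\to W$ and every $g\in W^\vee$. In particular it commutes with the scalars $c\cdot\id_V$, which act on $\mc{P}_{m,a}(V)\oo\Sym^bV$ by $c^{d-a+b}$. For $e\in\bb{Z}$, the part of weight $d+e$ is thus a complex $T_e\mc{P}$ of polynomial functors of degree $d+e$, with terms
\begin{equation}\label{eq:Te}
(T_e\mc{P})^m=\bigoplus_{a=0}^d\mc{P}_{m,a}\oo\Sym^{a+e}.
\end{equation}
Both $C(\mc{P},\xi)$ and $T_e\mc{P}$ are additive functors of $\mc{P}$. For a complex $\mc{K}$ of polynomial functors of degree $d$, we can therefore define $C(\mc{K},\xi)$ and $T_e\mc{K}$ by totalizing the resulting first quadrant double complexes.

\begin{proposition}\label{prop:push}
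Let $\mc{E}$ have rank $s$ on $X$, with tautological sequence \eqref{eq:taut}. Let $\mc{N}$ be a line bundle on $X$, and let $\mc{K}$ be a complex of polynomial functors of degree $d$. If $e>-s$ or $j<s-1$, then there is a natural isomorphism
\[
\bb{H}^j\left(\bb{P}(\mc{E}),\,\pi^*\mc{N}\oo\mc{L}^e\oo\mc{K}(\mc{R})\right)\simeq\bb{H}^j\left(X,\,\mc{N}\oo(T_e\mc{K})(\mc{E})\right).
\]
\end{proposition}

\begin{proof}
We may assume that $j\geq 0$. By Lemma~\ref{lem:res}, the left side is the hypercohomology of
\[
\mc{D}=\pi^*\mc{N}\oo\mc{L}^e\oo C(\mc{K},\xi).
\]
By \eqref{eq:decomp}, each term of $\mc{D}$ is a finite sum of bundles $\pi^*\left(\mc{N}\oo\mc{P}_{m,a}(\mc{E})\right)\oo\mc{L}^{a+e}$, where $a\geq 0$ and $\mc{P}$ is a term of $\mc{K}$. The projection formula, together with \eqref{eq:serre} and \eqref{eq:Te}, gives termwise
\[
\pi_*\mc{D}=\mc{N}\oo(T_e\mc{K})(\mc{E}).
\]
The differentials agree as well. This is local on $X$, so let $\mc{E}=V\oo\mc{O}_X$. Pullback along $X\times(V^\vee\setminus 0)\to\bb{P}(\mc{E})$ is injective on sections, trivializes $\mc{L}$, and turns $\xi$ into the map $\xi_V$ that defines the differential of $T_e\mc{K}$.

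It remains to compare $\pi_*\mc{D}$ with $R\pi_*\mc{D}$. If $e>-s$ then $a+e>-s$, so the terms of $\mc{D}$ are $\pi_*$-acyclic by \eqref{eq:serre}, and $\pi_*\mc{D}\to R\pi_*\mc{D}$ is a quasi-isomorphism. For any $e$, the terms have $R^q\pi_*=0$ for $0<q<s-1$, so the cone of this map has no cohomology sheaves in degrees less than $s-1$. Under either hypothesis, the map induces an isomorphism on $\bb{H}^j(X,-)$.
\end{proof}

\subsection{Descending the tower}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Let $\mc{K}_r$ be the constant functor $\kk$, placed in cohomological degree $0$, and put $\mc{K}_{i-1}=T_{\lambda_i}\mc{K}_i$ for $i=r,\dots,1$. Then
\[
\mc{K}_\lambda:=\mc{K}_0=T_{\lambda_1}T_{\lambda_2}\cdots T_{\lambda_r}(\kk)
\]
is a complex of polynomial functors of degree $|\lambda|$ that does not depend on $n$. Consider the groups
\[
A_i=\bb{H}^j\left(F_i,\ \mc{L}_1^{\lambda_1}\oo\cdots\oo\mc{L}_i^{\lambda_i}\oo\mc{K}_i(\mc{R}_i)\right),\qquad i=0,\dots,r.
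\]
We have $A_0=H^j(\mc{K}_\lambda)(\kk^n)$. The case $b=0$ of \eqref{eq:serre}, applied along $F_n\to\cdots\to F_r$, gives $A_r=H^j\left(Fl_n,\mc{O}_{Fl_n}(\lambda^{[n]})\right)$. Now apply Proposition~\ref{prop:push} to $F_i=\bb{P}(\mc{R}_{i-1})$, with $s=n-i+1$ and $e=\lambda_i$. Its hypothesis is precisely \eqref{eq:range}, and its conclusion is $A_i\simeq A_{i-1}$. These isomorphisms are constructed naturally from the equivariant sequences \eqref{eq:tower}, so they commute with $\GL_n$.
\end{proof}

The comparison between $Fl_n$ and $Fl_{n+1}$ in \cite[Theorem~3.3]{RV} was not needed above, but it follows from the same naturality.

\begin{corollary}\label{cor:restriction}
Under the hypotheses of Theorem~\ref{thm:flag}, let $\iota:Fl_n\to Fl_{n+1}$ be induced by the projection $\phi:\kk^{n+1}\to\kk^n$ onto the first $n$ coordinates. For each $\alpha\in\bb{Z}^n$, restriction along $\iota$ is an isomorphism of weight spaces
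\[
H^j\left(Fl_{n+1},\mc{O}_{Fl_{n+1}}(\lambda^{[n+1]})\right)_{(\alpha,0)}\simeq H^j\left(Fl_n,\mc{O}_{Fl_n}(\lambda^{[n]})\right)_\alpha.
\]
\end{corollary}

\begin{proof}
The surjection $\phi$ embeds the tower for $\kk^n$ in the tower for $\kk^{n+1}$ level by level, with $\iota^*\mc{L}_i=\mc{L}_i$ and with surjections $\iota^*\mc{R}_i\to\mc{R}_i$ compatible with \eqref{eq:tower}. The isomorphism of Proposition~\ref{prop:push} is induced by the maps $\mc{R}\to\pi^*\mc{E}$ and $\pi^*\Sym^b\mc{E}\to\mc{L}^b$, which commute with these. Restriction is therefore identified with $\mc{P}(\phi)$, where $\mc{P}=H^j(\mc{K}_\lambda)$. The idempotent $\mc{P}(\id_{\kk^n}\oplus 0)$ is the projection onto $\mc{P}_{1,0}(\kk^n)$, which is the sum of the weight spaces $(\alpha,0)$. Hence $\mc{P}(\phi)$ maps this sum isomorphically, and $\GL_n$-equivariantly, onto $\mc{P}(\kk^n)$.
\end{proof}

\section{Stabilization for functors of the cotangent sheaf}\label{sec:omega}

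We now apply Proposition~\ref{prop:push} over a point to recover \cite[Theorems~4.1--4.4]{RV}. Let $\Omega$ be the cotangent sheaf of $\PP=\PP^{n-1}$. Write $B(\mc{P})$ for the complex of vector spaces $C(\mc{P},\xi)$ attached to the map $\xi:0\to\kk$:
\[
B(\mc{P}):\qquad\mc{P}(0)\lra\mc{P}(\kk)\lra\mc{P}(\kk^2)\lra\cdots.
\]

\begin{theorem}\label{thm:omega}
Let $\mc{P}$ be a polynomial functor of degree $d$.
\begin{enumerate}
\item If $j<n-1$ or $e\geq d-n+1$, then $H^j(\PP,\mc{P}(\Omega)\oo\mc{O}_\PP(e))\simeq H^j(T_{e-d}\mc{P})(\kk^n)$. If in addition $e<0$, then this group is zero.
\item If $j<n-1$ or $d\leq n-1$, then $\GL_n$ acts trivially on $H^j(\PP,\mc{P}(\Omega))$, and
\begin{equation}\label{eq:stable}
H^j(\PP,\mc{P}(\Omega))\simeq H^j(B(\mc{P})),
\end{equation}
which is independent of $n$.
\item For every $n$ and every $j>d$ we have $H^j(\PP,\mc{P}(\Omega))=0$.
\item {\bf K\"unneth formula.} If $\mc{P}'$ has degree $d'$ and $n>d+d'$, then as graded vector spaces
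\[
H^*(\PP,\mc{P}(\Omega)\oo\mc{P}'(\Omega))\simeq H^*(\PP,\mc{P}(\Omega))\oo H^*(\PP,\mc{P}'(\Omega)).
\]
\item {\bf Frobenius invariance.} Let $\chr(\kk)=p>0$, and let $F^p\subset\Sym^p$ be the subfunctor of $p$-th powers. If $n>pd$, then
\[
H^j(\PP,(F^p\circ\mc{P})(\Omega))\simeq H^j(\PP,\mc{P}(\Omega))\simeq H^j(\PP,(\mc{P}\circ F^p)(\Omega)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf (1).} The Euler sequence gives $\Omega=\mc{R}\oo\mc{L}^{-1}$, so $\mc{P}(\Omega)\oo\mc{O}_\PP(e)=\mc{P}(\mc{R})\oo\mc{L}^{e-d}$. Apply Proposition~\ref{prop:push} with $X=\Spec\kk$ and $s=n$, and note that the functors in $T_{e-d}\mc{P}$ have degree $e$.

{\bf (2).} Take $e=0$ in (1). The functors in $T_{-d}\mc{P}$ have degree $0$, so they are constant and may be evaluated at $V=0$. This gives $B(\mc{P})$.

{\bf (3).} By (2) we may assume that $n-1\leq d$, and then $j>\dim\PP$.

{\bf (4).} Formula \eqref{eq:stable} applies to $\mc{P}$, $\mc{P}'$ and $\mc{P}\oo\mc{P}'$. The spaces $\kk^m$ form a cosimplicial vector space $\kk^\bullet$, with cofaces $\delta_i$ and with $i$-th codegeneracy deleting $t_{i+1}$; it consists of the functions on the simplicial interval that vanish on its boundary. The Eilenberg--Zilber theorem says that the cohomology of the degreewise tensor product of two cosimplicial vector spaces is the tensor product of their cohomologies (see \cite[Theorem~8.5.1]{Wei}, read in the opposite category). Apply it to $\mc{P}(\kk^\bullet)$ and $\mc{P}'(\kk^\bullet)$.

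{\bf (5).} Again \eqref{eq:stable} applies to all three functors. In coordinates, $F^p$ raises the entries of a matrix to the $p$-th power. The matrices of the $\delta_i$ have entries $0$ and $1$, so $B(\mc{P}\circ F^p)=B(\mc{P})$. Since $F^p$ is additive, we also have $B(F^p\circ\mc{P})=F^p(B(\mc{P}))$, and the claim follows because $F^p$ is exact and preserves dimensions.
\end{proof}

\begin{example}
Suppose that $\chr(\kk)=p>0$. The complex $\bigoplus_{d\geq 0}B(\Sym^d)$ has terms $\kk[y_1,\dots,y_m]$ and differential
\[
\pd g=g(y_2,\dots,y_{m+1})+\sum_{i=1}^m(-1)^ig(y_1,\dots,y_i+y_{i+1},\dots,y_{m+1})+(-1)^{m+1}g(y_1,\dots,y_m).
\]
This is the Hochschild complex of the additive group, whose cohomology is known \cite{CPSK}, \cite[Proposition~I.4.27]{Jan}. For odd $p$, it is the tensor product of an exterior algebra on classes of bidegree $(j,d)=(1,p^i)$, $i\geq 0$, with a polynomial algebra on classes of bidegree $(2,p^i)$, $i\geq 1$. For $p=2$, it is a polynomial algebra on classes of bidegree $(1,2^i)$, $i\geq 0$. In both cases
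\[
\sum_{j,d\geq 0}\dim H^j(B(\Sym^d))\cdot t^ju^d=(1+tu)\prod_{i\geq 1}\frac{1+tu^{p^i}}{1-t^2u^{p^i}}.
\]
By \eqref{eq:stable}, this recovers the generating function for the stable cohomology of $\Sym^d\Omega$, which is obtained in \cite[Section~6]{RV} from a recursion for hook partitions.
\end{example}

\end{document}
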